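# The noncommutative geodesic flow: constraint propagation and geodesic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs defined geodesics on a noncommutative algebra by means of bimodule connections, and reduced them to a velocity equation together with a braid constraint. We determine exactly which initial data propagate this constraint. For every finitely generated compact quantum Riemannian geometry we construct a geodesic flow on a C\*-algebra and show that its orbits give all geodesics of bounded speed. These geodesics are therefore analytic, have constant speed and extend to all time. In finite dimensions the velocity equation itself has global solutions for all admissible real data. We show that this fails for the weaker auxiliary condition of Beggs and Majid. We also derive a geodesic deviation equation.

## 1. Setting and known results

Algebras are unital and complex. Let $(\Omega^1,d)$ be a first order calculus on $A$, spanned by the forms $a\,dc$. Let $\nabla$ be a left bimodule connection on $\Omega^1$ with invertible braiding $\sigma$:
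$$\nabla(a\xi)=da\otimes\xi+a\nabla\xi,\qquad \nabla(\xi a)=(\nabla\xi)a+\sigma(\xi\otimes da).$$
Let $T=\bigoplus_{n\ge0}(\Omega^1)^{\otimes_A n}$, with the product written by juxtaposition. Let $\delta:T\to T$ be the tensor product connection. Thus $\delta a=da$ and
$$\delta(\xi w)=(\nabla\xi)w+(\sigma\otimes\mathrm{id})(\xi\,\delta w)\qquad(\xi\in\Omega^1,\ w\in T).\tag{1}$$
For a $*$-calculus, $T$ is a $*$-algebra with $(\xi_1\cdots\xi_n)^*=\xi_n^*\cdots\xi_1^*$. The connection is *$*$-preserving* if $\nabla(\xi^*)=\sigma((\nabla\xi)^*)$.

**Geodesics.** We recall the definitions of [B]. Let $J\ni0$ be an open interval and $M$ a $C^\infty(J)$-$A$-bimodule with a left bimodule connection. Write
$$\nabla_Mm=dt\otimes Dm,\qquad \sigma_M(m\otimes\xi)=dt\otimes m\cdot\xi .$$
This makes $M$ a $C^\infty(J)$-$T$-bimodule, with $D(fm)=\dot fm+fDm$ and $D(m\cdot a)=(Dm)\cdot a+m\cdot da$. Beggs's equation $\nabla\!\!\nabla(\sigma_M)=0$ reads
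$$D(m\cdot\xi)=(Dm)\cdot\xi+m\cdot\nabla\xi. \tag{G}$$
If it holds, we call $M$ *geodesic*.

We call $M$ *unitary* if it carries a positive $C^\infty(J)$-valued semi-inner product, linear in the first variable, such that
$$\langle m\cdot a,n\rangle=\langle m,n\cdot a^*\rangle,\qquad \tfrac d{dt}\langle m,n\rangle=\langle Dm,n\rangle+\langle m,Dn\rangle .$$
A *state geodesic* is a path of states $\phi_t(a)=\langle m\cdot a,m\rangle(t)$, where $M$ is unitary and geodesic, $Dm=0$ and $\langle m,m\rangle=1$.

**The velocity equation.** Let $\mathfrak X$ be the space of right module maps $\Omega^1\to A$. On $M=C^\infty(J)\otimes A$ every bimodule connection has the form
$$c\cdot\xi=K(c\xi),\qquad Dc=\dot c+bc+K(dc),\tag{2}$$
with $K\in C^\infty(J)\otimes\mathfrak X$ and $b\in M$ [B, Prop. 5.1]. The main result of [B], Proposition 5.2, is that (G) is then equivalent to the pair
$$\dot K(\xi)=K(b\xi)-bK(\xi)+K(K\otimes\mathrm{id})\sigma^{-1}\nabla\xi-K(dK(\xi)),\tag{V}$$
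$$K(K\otimes\mathrm{id})(\sigma-\mathrm{id})=0.\tag{Br}$$
Given a positive functional $\varphi$, put $\langle a,c\rangle=\varphi(ac^*)$. Then $M$ is unitary if $K$ is *real* and $b$ satisfies the *divergence condition* [B, Prop. 6.4]. These conditions are, respectively,
$$\varphi(K(\xi^*))=\overline{\varphi(K(\xi))},\qquad \varphi(ba+K(da)+ab^*)=0 .$$

**The best previous results.**

* Beggs [B, Cor. 5.3 and the remark after it] showed that (Br) is propagated by (V) under two assumptions. The first is that $K(K\otimes\mathrm{id})(K\otimes\mathrm{id}\otimes\mathrm{id})\nabla\!\!\nabla(\sigma)$ vanishes at all times, where $\nabla\!\!\nabla(\sigma)=\delta\sigma-(\mathrm{id}\otimes\sigma)\delta$. The second is uniqueness for an auxiliary evolution equation. He showed that reality is preserved to first order in time [B, Prop. 6.6]. He left constancy of speed and geodesic deviation open.
* Beggs and Majid [BM2] replaced (Br) by a weaker *improved auxiliary condition*, which asks that (V), with $b=\frac12\operatorname{div}K$, be compatible with the reality of $K$. They use mirror-image conventions. They proved constancy of speed and a deviation equation for classical manifolds, and deferred the quantum deviation equation. In [BM3] they also allowed a driving force that maintains reality.
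* Particular models are solved, explicitly or numerically, in [B, BM1–BM4, LM]. For example, the modulus of the velocity is constant on the flat lattice $\mathbb Z$ [BM4].

To my knowledge, no general existence, completeness or classification theorem was available.

## 2. New results

Let $I_k\subset T$ be the ideal generated by the images of the maps $\delta^j\circ(\sigma-\mathrm{id})$, $0\le j\le k$. Put
$$I=\bigcup_kI_k,\qquad \mathcal T=T/I .$$
We call $\mathcal T$ the *tangent algebra*. Classically it consists of the fibrewise polynomial functions on the tangent bundle, and $\delta$ is the geodesic spray.

A vector field $K_0\in\mathfrak X$ makes $A$ a right $T$-module by (2). We call $K_0$ *admissible* if $A\cdot I=0$. The condition $A\cdot I_0=0$ is (Br). Since
$$\delta(\sigma-\mathrm{id})=\nabla\!\!\nabla(\sigma)+(\mathrm{id}\otimes(\sigma-\mathrm{id}))\delta,$$
the condition $A\cdot I_1=0$ adds Beggs's cubic condition. If $\nabla\!\!\nabla(\sigma)=0$, then $I=I_0$.

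**Theorem A (propagation and local existence).**

1. *Let $A$ be any algebra, and let $K\in C^\infty(J)\otimes\mathfrak X$ and $b\in C^\infty(J)\otimes A$ satisfy (V). Then (Br) holds on all of $J$ if and only if $K(0)$ is admissible.*
2. *Suppose in addition that $\nabla$ is $*$-preserving and that the divergence condition holds on $J$. If $K(0)$ is admissible and real, then $K(t)$ is real for all $t\in J$.*
3. *Let $A$ be finitely generated and let $\pi:T\to B$ be a homomorphism to a Banach algebra. Consider smooth families of homomorphisms $\pi_t:T\to B$ with $\pi_0=\pi$ for which $C^\infty(J,B)$, with $(m\cdot w)(t)=m(t)\pi_t(w)$ and $D=d/dt$, is geodesic. Such a family exists on some $J$ if and only if $\pi(I)=0$. It is then unique and real analytic.*

We call $(A,\Omega^1,\nabla,g)$ a *compact geometry* if the following hold.

* $A$ is generated as a $*$-algebra by finitely many $a_j$, and for some constant $C$ each $C-a_ja_j^*$ is a finite sum of elements $cc^*$.
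* $g=\sum_{i=1}^pe_i\otimes e_i^*$ commutes with $A$, and the $e_i$ generate $\Omega^1$ as a bimodule.
* $\nabla$ is $*$-preserving and $\delta g=0$.

The first condition holds for finite-dimensional C\*-algebras and for the coordinate algebras of noncommutative tori and fuzzy spheres. The other two say that $g$ is a positive quantum metric and $\nabla$ is compatible with it [BM5]. Nothing is assumed about torsion or about $\nabla\!\!\nabla(\sigma)$.

A state geodesic has *speed at most $r$* if it arises from an $m$ with $\langle m\cdot g^n,m\rangle(0)\le C'r^{2n}$ for all $n$ and some $C'$.

For the modules (2), with $\varphi$ bounded for a C\*-norm on $A$, such an $r$ always exists. Indeed $c\cdot g=hc$ with $h=1\cdot g$, so $\langle m\cdot g^n,m\rangle=\varphi(h^nmm^*)$. The same argument applies if $K$, $b$ and $m$ take values in a smooth completion of $A$ inside a C\*-algebra.

**Theorem B (geodesic flow and completeness).** *Fix a compact geometry and $r\ge0$. There is a universal $*$-homomorphism $\iota:\mathcal T\to\mathcal T_r$ to a C\*-algebra subject to $\|\iota(g)\|\le r^2$, and the following hold.*

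1. *There is a unique strongly continuous group $(\gamma_t)_{t\in\mathbb R}$ of $*$-automorphisms of $\mathcal T_r$ with $\frac d{dt}\gamma_t\iota(w)=\gamma_t\iota(\delta w)$. The element $\iota(g)$ is central and fixed by $\gamma_t$.*
2. *The state geodesics on $J$ of speed at most $r$, over all bimodules $M$, are exactly the paths $\phi_t(a)=\Phi(\gamma_t\iota(a))$ with $\Phi$ a state of $\mathcal T_r$.*
3. *Along any state geodesic, all moments $\langle m\cdot g^n,m\rangle$ of the squared speed are constant. Every state geodesic of bounded speed is real analytic and extends uniquely to a state geodesic of bounded speed on $\mathbb R$.*

For example, suppose that $g=\sum s^i\otimes s^i$ for a central self-adjoint basis $s^1,\dots,s^p$, that $\sigma$ is the flip on this basis, and that the Christoffel symbols are constant. Then $\mathcal T=A\otimes\mathbb C[s^1,\dots,s^p]$ and $\mathcal T_r=C^*(A)\otimes C(\{v\in\mathbb R^p:|v|\le r\})$.

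The extension in part 3 need not come from a vector field $K$, since even classically (V) develops shocks. In finite dimensions no shocks occur. To state this, recall from [M] that if $d=[\theta,\,\cdot\,]$ for some $\theta\in\Omega^1$, then the bimodule connections are exactly the maps
$$\nabla\xi=\theta\xi-\sigma(\xi\theta)+\alpha(\xi),\tag{3}$$
where $\sigma$ and $\alpha:\Omega^1\to\Omega^1\otimes_A\Omega^1$ are bimodule maps. We call $\nabla$ *inner* if $\alpha=0$ for some such $\theta$ with $\theta^*=-\theta$.

For finite-dimensional $A$, a *gauge* is a smooth map $b:\mathbb R\times\mathfrak X\to A$ that satisfies the divergence condition whenever $K$ is real. The usual choice $b=\frac12\operatorname{div}K$ is an example.

**Theorem C (global solutions).** *Let $A$ be a finite-dimensional C\*-algebra, $\varphi$ faithful, and $\nabla$ $*$-preserving. Suppose that $\nabla$ belongs to a compact geometry or is inner. For every gauge and every real admissible $K_0$, the solution of (V) with $b=b(t,K)$ and $K(0)=K_0$ exists for all $t\in\mathbb R$, is real, and satisfies (Br).*

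*If $\nabla$ is inner, admissibility is just (Br). In that case, in every gauge, the state geodesic with $m(0)=m_0$ is*
$$\phi_t(a)=\langle(e^{t\Theta}m_0)a,\ e^{t\Theta}m_0\rangle,\qquad \Theta c=K_0(c\theta).\tag{4}$$

**Theorem D (sharpness).**

1. *For every $k$ there are a compact geometry on a matrix algebra and a real $K_0$ with $A\cdot I_k=0$ which is not admissible.*
2. *There is a flat compact geometry on $M_{48}(\mathbb C)$, with $\nabla\!\!\nabla(\sigma)=0$ and $\varphi$ the normalised trace, for which (V) with $b=\frac12\operatorname{div}K$ has a real solution $K(t)=K_0/(1-t)$, $K_0\neq0$. An associated path of states has no limit as $t\uparrow1$.*

So no fixed number of constraints suffices in Theorem A. Moreover, completeness becomes false if (Br) is replaced by the improved auxiliary condition, even with no driving force.

Theorem E in Section 9 gives the deviation equation.

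## 3. The tangent algebra

**Lemma 1.**

1. *$\delta$ induces a derivation of $\mathcal T$, and $I_{k+1}=I_k+\delta I_k$.*
2. *If $\nabla$ is $*$-preserving, then $\mathcal T$ is a $*$-algebra on which $\delta$ commutes with $*$.*
3. *$M$ is geodesic if and only if $M\cdot I=0$ and $D(m\cdot w)=(Dm)\cdot w+m\cdot\delta w$ for all $w\in\mathcal T$.*
4. *If $M$ is unitary, then $\langle m\cdot w,n\rangle=\langle m,n\cdot w^*\rangle$ for all $w\in T$.*
5. *In a compact geometry, $g$ is central in $\mathcal T$.*

*Proof.* 1. By (1) and induction on the degree of $u$,
$$\delta(uv)\equiv(\delta u)v+u\,\delta v\pmod{I_0}.\tag{5}$$
Hence $\delta(uxv)\equiv u(\delta x)v\pmod{I_k}$ for $x\in I_k$. Both claims follow.

2. Apply the $*$-preserving condition to $\xi a$ and subtract the condition for $\xi$, multiplied on the left by $a^*$. This gives $\sigma((\sigma w)^*)=w^*$ for $w=\xi\,da$. Such $w$ span $\Omega^1\otimes_A\Omega^1$. Therefore
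$$((\sigma-\mathrm{id})w)^*=-(\sigma-\mathrm{id})((\sigma w)^*),$$
and $I_0^*=I_0$. The maps $\delta$ and $w\mapsto\delta(w^*)^*$ are derivations $T\to T/I_0$. They agree on $A$ and $\Omega^1$, so they are equal. By part 1 and induction, $I_k^*=I_k$ for all $k$.

3. Put $\Delta(m,w)=D(m\cdot w)-(Dm)\cdot w-m\cdot\delta w$. This is $C^\infty(J)$-linear in $m$ and vanishes for $w\in A$. By (5),
$$\Delta(m,uv)\equiv\Delta(m\cdot u,v)+\Delta(m,u)\cdot v\pmod{M\cdot I_0}.\tag{6}$$
Assume (G). Comparing $D((m\cdot\xi)\cdot a)$ with $D(m\cdot(\xi a))$ gives $m\cdot(\sigma-\mathrm{id})(\xi\,da)=0$. So $M\cdot I_0=0$, and (6) gives $\Delta=0$. If $M\cdot I_k=0$, then $\Delta=0$ gives $M\cdot\delta I_k=0$. Hence $M\cdot I=0$. The converse is immediate.

4. Differentiating $\langle m\cdot a,n\rangle=\langle m,n\cdot a^*\rangle$ gives $\langle m\cdot da,n\rangle=\langle m,n\cdot da^*\rangle$. The elements $a$ and $da$ generate $T$.

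5. Applying the derivation $\delta$ to $ag=ga$ gives $(da)g=g\,da$ in $\mathcal T$. ∎

In the situation (3), extend $\alpha$ to a derivation of $T$ that vanishes on $A$. The derivations $\delta$ and $[\theta,\,\cdot\,]+\alpha$ from $T$ to $T/I_0$ agree on generators. Consequently
$$\delta\equiv[\theta,\,\cdot\,]+\alpha\pmod{I_0},\qquad I_{k+1}=I_k+\alpha I_k.\tag{7}$$
In particular $I=I_0$ for inner connections.

## 4. Propagation: proof of Theorem A, parts 1 and 2

**Part 1.** For the module (2), equation (V) says that
$$\Delta(1,\xi)=1\cdot(\sigma^{-1}-\mathrm{id})\nabla\xi,$$
and this lies in $M\cdot I_0$. By (6), $\Delta(a,\xi)\equiv\Delta(1,a\xi)$. By $C^\infty(J)$-linearity and (6) again,
$$\Delta(m,w)\in M\cdot I_0\qquad\text{for all } m\in M,\ w\in T.\tag{8}$$
If (Br) holds on $J$, then $M\cdot I_0=0$, so $M$ is geodesic. Lemma 1(3) then shows that $K(0)$ is admissible.

For the converse, let $\mathfrak a\subset C^\infty(J)$ be the ideal generated by the functions $\lambda(1\cdot w)$, where $w\in I$ and $\lambda$ is a linear functional on $A$. The values $K(t)$ lie in a fixed finite-dimensional subspace of $\mathfrak X$. Each of these functions is a polynomial on that subspace, evaluated at $K(t)$. By Hilbert's basis theorem, finitely many of them, say $f_1,\dots,f_l$, generate $\mathfrak a$.

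Since $a\cdot w=1\cdot(aw)$, we have $M\cdot I\subset\mathfrak aM$. For $w\in I$, equation (8) gives
$$D(1\cdot w)=(D1)\cdot w+1\cdot\delta w+\Delta(1,w)\in M\cdot I .$$
The operator $D-d/dt$ is $C^\infty(J)$-linear, so it preserves $\mathfrak aM$. Therefore $\frac d{dt}(1\cdot w)\in\mathfrak aM$.

It follows that $\dot f_i=\sum_jh_{ij}f_j$ with $h_{ij}\in C^\infty(J)$. If $K(0)$ is admissible, then all $f_i(0)=0$. Uniqueness for linear ordinary differential equations gives $f_i=0$ on $J$. Hence $M\cdot I=0$, and in particular (Br) holds.

**Part 2.** By part 1, $M$ is geodesic. Let $\mathfrak r\subset C^\infty(J)$ be the ideal generated by the functions
$$\langle a\cdot\xi,c\rangle-\langle a,c\cdot\xi^*\rangle=\varphi(K(a\xi c^*))-\overline{\varphi(K(c\xi^*a^*))}\qquad(a,c\in A,\ \xi\in\Omega^1).\tag{9}$$
They all vanish at $t$ exactly when $K(t)$ is real. They are real-linear in $K(t)$, so finitely many of them generate $\mathfrak r$.

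Modulo $\mathfrak r$ we have $\langle m\cdot w,n\rangle\equiv\langle m,n\cdot w^*\rangle$ for all $m,n\in M$ and $w\in T$. Hence, for $a,c\in A$,
$$\langle Da,c\rangle+\langle a,Dc\rangle\equiv\varphi\big(bac^*+K(d(ac^*))+ac^*b^*\big)=0 .$$
So $D$ preserves the inner product modulo $\mathfrak r$. By Lemma 1(2) and (3), the derivative of (9) is then congruent to
$$\langle a\cdot\delta\xi,c\rangle-\langle a,c\cdot(\delta\xi)^*\rangle\in\mathfrak r .$$
The generators of $\mathfrak r$ therefore satisfy a linear differential system with zero initial data. So $\mathfrak r=0$. ∎

## 5. An analyticity lemma, and Theorem A, part 3

The next lemma is an instance of the standard method of analytic elements [BR]. The important point is that the radius $\varepsilon$ is the same for all elements.

Let $\mathcal A$ be an algebra with generators $x_1,\dots,x_N$ and a derivation $\partial$. For $R\ge1$, call a linear map $\lambda$ from $\mathcal A$ to a Banach space *$R$-bounded* if $\|\lambda(x_{i_1}\cdots x_{i_l})\|\le R^l$ for every word of length $l\ge0$.

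**Lemma 2.** *Given $R$, there are $\varepsilon>0$ and numbers $c_n(w)$ such that $\|\lambda(\partial^nw)\|\le c_n(w)$ for all $R$-bounded $\lambda$, and $\sum_nc_n(w)|t|^n/n!<\infty$ for all $w\in\mathcal A$ and $|t|<\varepsilon$. Moreover:*

1. *If $\lambda$ is an $R$-bounded homomorphism to a Banach algebra, then $\lambda_t=\sum_nt^n\lambda\partial^n/n!$ is a homomorphism for real $|t|<\varepsilon$, and $\dot\lambda_t=\lambda_t\partial$. If $\lambda$ is a $*$-homomorphism to a C\*-algebra and $\partial$ commutes with $*$, then $\lambda_t$ is a $*$-homomorphism.*
2. *If $(\lambda_t)_{t\in J}$ are $R$-bounded linear maps with $\dot\lambda_t=\lambda_t\partial$ pointwise, then each $\lambda_t(w)$ is real analytic in $t$. The family is determined by $\lambda_0$.*

*Proof.* Give the free algebra on $x_1,\dots,x_N$ the norm $\|\sum z_uu\|_R=\sum|z_u|R^{|u|}$, where $u$ runs over words. Lift $\partial$ to a derivation $\tilde\partial$ of the free algebra. Choose $q\ge1$ and $L>0$ with $\deg\tilde\partial x_i\le q+1$ and $\|\tilde\partial x_i\|_R\le LR$ for all $i$.

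If $\deg f\le l$, then $\deg\tilde\partial f\le l+q$ and $\|\tilde\partial f\|_R\le lL\|f\|_R$. So for a lift $f$ of $w$ we may take
$$c_n(w)=L^n\,l(l+q)\cdots(l+(n-1)q)\,\|f\|_R .$$
By the ratio test, $\varepsilon=1/(qL)$ works.

Part 1 follows from the Leibniz formula for $\partial^n(uv)$, the Cauchy product and termwise differentiation. In part 2, the $n$th derivative of $\lambda_t(w)$ is $\lambda_t(\partial^nw)$, which is bounded by $c_n(w)$ throughout $J$. Taylor's theorem gives analyticity, and all derivatives at $0$ are determined by $\lambda_0$. ∎

*Proof of Theorem A, part 3.* By Lemma 1(3), the family $\pi_t$ defines a geodesic bimodule if and only if it factors through $\mathcal T$ and satisfies $\dot\pi_t=\pi_t\delta$. So $\pi(I)=0$ is necessary.

The algebra $\mathcal T$ is generated by the generators of $A$ and their differentials. Lemma 2(1) therefore gives existence. On each relatively compact subinterval, any smooth family of homomorphisms is $R$-bounded for some $R$. Lemma 2(2) gives uniqueness and analyticity. ∎

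## 6. The geodesic flow: proof of Theorem B

The algebra $\mathcal T$ is generated by the $a_j$, $a_j^*$ and $e_i$. Let $\pi$ be a $*$-homomorphism from $\mathcal T$ to a C\*-algebra with $\|\pi(g)\|\le r^2$. Then $\|\pi(a_j)\|\le C^{1/2}$ and $\|\pi(e_i)\|\le r$. So all such $\pi$ are $R$-bounded with $R=\max(1,C^{1/2},r)$.

Hence $\sup_\pi\|\pi(w)\|$ is a finite C\*-seminorm on $\mathcal T$. Its Hausdorff completion is $\mathcal T_r$.

**Part 1.** Lemma 2(1) gives $*$-homomorphisms $\iota_t:\mathcal T\to\mathcal T_r$ for $|t|<\varepsilon$. Since $\delta g=0$, we have $\iota_t(g)=\iota(g)$. By universality, $\iota_t=\gamma_t\iota$ for a $*$-endomorphism $\gamma_t$ of $\mathcal T_r$.

For $|s|+|t|<\varepsilon$, continuity of $\gamma_s$ and absolute convergence give
$$\gamma_s\gamma_t\iota(w)=\sum_{n,k}\frac{t^ns^k}{n!\,k!}\,\iota(\delta^{n+k}w)=\gamma_{s+t}\iota(w).$$
Thus $\gamma$ is a local one-parameter group of automorphisms. It extends to $\mathbb R$ by setting $\gamma_t=(\gamma_{t/n})^n$ for large $n$.

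The differential equation holds at $t=0$, and hence everywhere by the group law. Strong continuity follows from the density of $\iota(\mathcal T)$. Uniqueness is Lemma 2(2), and centrality of $\iota(g)$ is Lemma 1(5).

For later use, note that this construction works for any derivation of $\mathcal T$ that commutes with $*$ and kills $g$.

**Part 2.** Let $\Phi$ be a state of $\mathcal T_r$. Let $H$ be its GNS space, with $\mathcal T_r$ acting on the right. Put
$$M=C^\infty(J,H),\qquad (m\cdot w)(t)=m(t)\,\gamma_t\iota(w),\qquad D=d/dt .$$
This bimodule is unitary and geodesic. The cyclic vector, viewed as a constant function, gives the path $\Phi\gamma_t\iota|_A$. Its speed is at most $r$.

Conversely, let $(M,m)$ define a state geodesic of speed at most $r$. By Lemma 1,
$$\Phi_t(w)=\langle m\cdot w,m\rangle(t)$$
is a normalised positive functional on $\mathcal T$, and $\dot\Phi_t=\Phi_t\delta$. Since $\delta(g^n)=0$, the numbers $\Phi_t(g^n)$ are constant. So $\Phi_t(g^n)\le C'r^{2n}$ for all $t$.

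We claim that each $\Phi_t$ extends to a state of $\mathcal T_r$. Fix $t$ and $w\in\mathcal T$, and define a positive functional by $\psi(x)=\Phi_t(wxw^*)$. By the centrality of $g$ and the Cauchy–Schwarz inequality,
$$\psi(g^n)=\Phi_t(g^nww^*)\le\Phi_t(g^{2n})^{1/2}\,\Phi_t((ww^*)^2)^{1/2}\le C''r^{2n}.$$
Repeated use of Cauchy–Schwarz gives $\psi(g)^{2^k}\le\psi(1)^{2^k-1}\psi(g^{2^k})$. Take $2^k$th roots and let $k\to\infty$. This yields
$$\sum_i\Phi_t(we_ie_i^*w^*)=\psi(g)\le r^2\,\Phi_t(ww^*).$$
We also have $\Phi_t(wa_ja_j^*w^*)\le C\,\Phi_t(ww^*)$.

So right multiplication by $e_i$ and by $a_j$ is bounded for the form $\Phi_t(vw^*)$. Right multiplication by $a_j^*$ is bounded too, since it is the formal adjoint of a bounded operator. The GNS representation of $\Phi_t$ is therefore by bounded operators, and $g$ has norm at most $r^2$ in it. This proves the claim.

In particular every $\Phi_t$ is $R$-bounded, and $\Phi_0=\Phi\iota$ for a state $\Phi$ of $\mathcal T_r$. The families $\Phi_t$ and $\Phi\gamma_t\iota$ both satisfy the hypotheses of Lemma 2(2), and they agree at $t=0$. Hence they are equal.

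**Part 3.** The constancy of $\Phi_t(g^n)$ was shown above without using the speed bound. Part 2 gives the extension to $\mathbb R$. Lemma 2(2) gives analyticity, and hence uniqueness of the extension. ∎

**Remark.** Finite generation cannot be dropped. Take $A=C^\infty[0,1]$ with $g=dx\otimes dx$ and $\nabla dx=0$. Every element of $A$ satisfies the boundedness condition for some $C$. Evaluation at $\frac12+t$ is a state geodesic for $|t|<\frac12$. It does not extend to $\mathbb R$, because $\delta^2x=0$ forces $\phi_t(x)$ to be affine, while states are uniformly bounded on $x$.

## 7. Finite dimensions: proof of Theorem C

The spaces $\Omega^1$ and $\mathfrak X$ are finite-dimensional. So (V) with $b=b(t,K)$ is a smooth ordinary differential equation. By uniqueness, it suffices to construct one global real solution with initial value $K_0$ that satisfies (Br).

If $\nabla$ is inner, use the given $\theta$. Otherwise let $\theta$ be the Haar average of $(du)u^*$ over the unitary group of $A$. Left invariance gives $\theta=(dv)v^*+v\theta v^*$ for every unitary $v$, so $d=[\theta,\,\cdot\,]$. Also $\theta^*=-\theta$.

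Let $H$ be $A$ with the inner product $\varphi(ac^*)$. By (9), $K$ is real if and only if it defines a $*$-representation of $T$ on $H$, acting on the right. With $\beta=b+K(\theta)$, formula (2) becomes
$$Dc=\dot c+\beta c-c\cdot\theta.\tag{10}$$
For real $K$ we have $\varphi(K(a\theta))=\langle a\cdot\theta,1\rangle=-\varphi(aK(\theta)^*)$. The divergence condition therefore reads $\varphi(\beta a+a\beta^*)=0$. Equivalently, left multiplication by $\beta$ is skew-adjoint on $H$.

**Step 1: the gauge $\beta=0$.** The real admissible field $K_0$ defines a $*$-representation $\pi_0$ of $\mathcal T$ on $H$. We claim that there are $*$-representations $\pi_t$, $t\in\mathbb R$, with
$$\dot\pi_t=\pi_t\alpha,\qquad \pi_t|_A=\pi_0|_A .$$

If $\alpha=0$, take $\pi_t=\pi_0$. Otherwise we have a compact geometry. By (7) and Lemma 1, $\alpha=\delta-[\theta,\,\cdot\,]$ is a derivation of $\mathcal T$ that commutes with $*$ and kills $A$ and $g$. By Section 6 it generates a flow on $\mathcal T_r$, where we take $r^2=\|\pi_0(g)\|$. Composing this flow with $\pi_0$ proves the claim.

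Put $\tilde K_t(\xi)=1\,\pi_t(\xi)$. This is a right module map, and $c\,\pi_t(\xi)=\tilde K_t(c\xi)$. So $\tilde K_t$ is a real vector field that induces $\pi_t$. The operator $\tilde Dc=\dot c-c\,\pi_t(\theta)$ satisfies
$$\tilde D(c\,\pi_t(w))=(\tilde Dc)\,\pi_t(w)+c\,\pi_t(\theta w-w\theta+\alpha w).$$
By (7), it defines a geodesic bimodule.

**Step 2: an arbitrary gauge.** Let $U$ be the compact Lie group of those $u\in A$ whose left multiplication is unitary on $H$. For $u\in U$ put $\tilde K_t^u(\xi)=u\tilde K_t(u^{-1}\xi)$. The unitary $c\mapsto uc$ intertwines the actions of $T$ defined by $\tilde K_t$ and $\tilde K^u_t$. So $\tilde K_t^u$ is real.

Write $\beta(t,K)=b(t,K)+K(\theta)$ and consider
$$\dot u=-\beta(t,\tilde K_t^u)\,u,\qquad u(0)=1 .$$
By the skew-adjointness noted above, the right side is tangent to $U$. As $U$ is compact, the solution exists for all $t$.

Put $K(t)=\tilde K_t^{u(t)}$. By (10), $D(uc)=u\tilde Dc$. So $c\mapsto uc$ is an isomorphism of bimodules with connection, and $(K,b)$ is geodesic. Thus $K$ is a global real solution of (V) and (Br).

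If $\nabla$ is inner, then $I=I_0$ by (7), and $\tilde D=d/dt-\Theta$. The solution of $Dm=0$ is $m(t)=u(t)e^{t\Theta}m_0$. The factor $u(t)$ cancels from $\langle ma,m\rangle$, which gives (4). ∎

**The numerical examples of [B].** Both connections used there are inner, so (4) solves them exactly.

On $\mathbb Z_n$ we have $\theta=e_{+1}+e_{-1}$ and $\Theta=K_+R_{-1}+K_-R_{+1}$, with $K_\pm$ evaluated at $t=0$.

On $M_2(\mathbb C)$ we have $\theta=s^1E_{12}+s^2E_{21}$. The initial data of [B, §8] give
$$\Theta c=\operatorname{diag}(1,2)\,c\,(E_{12}-E_{21}),\qquad m_0=\tfrac1{\sqrt6}\begin{pmatrix}1&1\\2&0\end{pmatrix}.$$
So $e^{t\Theta}$ rotates the $k$th row through the angle $kt$. In the coordinates of [B], the path of states is
$$s=\tfrac16\sin2t-\tfrac13\cos4t,\qquad x=\tfrac16\cos2t+\tfrac13\sin4t,\qquad y=0 .$$

## 8. Sharpness: proof of Theorem D

Let $A=M_n(\mathbb C)$ with its normalised trace. Let $L_\mu$ be linearly independent traceless skew-Hermitian matrices. Let $\Omega^1$ be free on central self-adjoint generators $s^\mu$, and put
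$$\theta=\sum L_\mu s^\mu,\qquad da=\sum[L_\mu,a]s^\mu,\qquad g=\sum s^\mu s^\mu .$$

The forms $a\,dc$ span $\Omega^1$. Indeed their span is a sub-bimodule, so it equals $A\otimes\Lambda$ for a subspace $\Lambda$ of the span of the $s^\mu$. If $\Lambda$ were proper, a nontrivial combination of the $L_\mu$ would be central, which is impossible.

A vector field is determined by the matrices $K_\mu=K(s^\mu)$, and $c\cdot s^\mu=K_\mu c$. It is real exactly when all $K_\mu$ are Hermitian.

### Part 1

Take generators $s^0,\dots,s^N$, with $N\ge2$ and $n$ large enough. Let $\sigma$ be the flip on these generators, except that $\sigma(s^Ns^N)=-s^Ns^N$. Put
$$u^0=0,\qquad u^1=-s^2,\qquad u^i=s^{i-1}-s^{i+1}\ \ (1<i<N),\qquad u^N=s^{N-1}.$$
Define $\nabla$ by (3) with $\alpha(s^i)=s^0u^i$. Then
$$\nabla s^i=s^0u^i\quad(i<N),\qquad \nabla s^N=s^0u^N+2L_Ns^Ns^N .$$

These formulas give $\sigma((\nabla s^i)^*)=\nabla s^i$. By the two Leibniz rules, $\nabla$ is $*$-preserving. Also
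$$\delta g=s^0\sum_i(u^is^i+s^iu^i)+2L_N(s^N)^3-2L_N(s^N)^3=0 .$$
So this is a compact geometry.

The ideal $I_0$ is generated by the commutators $[s^i,s^j]$ and by $(s^N)^2$. By (7), $I_k$ is generated by their images under $\alpha^l$, $0\le l\le k$.

Take the real field $K_0(s^i)=v_i1$, where $v_0=v_1=1$ and all other $v_i$ are zero. A noncommutative polynomial $p(s)$ with scalar coefficients acts on $A$ as the scalar $p(v)$. Hence $\alpha^lp$ acts as $\frac{d^l}{dt^l}p(v(t))\big|_{t=0}$, where $v(0)=v$, $v_0(t)=1$ and
$$\dot v_1=-v_2,\qquad \dot v_i=v_{i-1}-v_{i+1}\ \ (1<i<N),\qquad \dot v_N=v_{N-1}.$$

The commutators give zero for every $l$. On the other hand, $v_N(t)=t^{N-1}/(N-1)!+O(t^N)$, so $v_N(t)^2$ vanishes to order exactly $2N-2$. Therefore $A\cdot I_{2N-3}=0$ and $A\cdot I_{2N-2}\ne0$. Choose $N$ with $2N-3\ge k$. ∎

### Part 2

Take $\nabla s^\mu=0$, with $\sigma$ the flip on the generators. This is a flat compact geometry with $\nabla\!\!\nabla(\sigma)=0$. The usual gauge is $b=\frac12\sum_\mu[L_\mu,K_\mu]$, and (V) reads
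$$\dot K_\nu=[K_\nu,b]-\sum_\mu K_\mu[L_\mu,K_\nu].\tag{11}$$

We now choose the matrices. Let $\mathsf x_a,\mathsf z_a$ be the Pauli matrices acting on the $a$th factor of $(\mathbb C^2)^{\otimes4}$. Put
$$P_a=\mathsf z_1\cdots\mathsf z_{a-1}\mathsf x_a,\qquad Q_a=\mathsf z_a\qquad(1\le a\le4).$$
These are eight linearly independent Hermitian involutions. Distinct $P_a$ anticommute, $P_a$ anticommutes with $Q_a$, and all other pairs commute.

Denote them by $S_1,\dots,S_8$. Assign weights $c_l=1$ to the $Q_a$ and $c_l=-\frac12$ to the $P_a$. Then
$$\sum_lc_l=2,\qquad \sum_lc_lS_lS_qS_l=3S_q\quad(1\le q\le8).$$
Indeed the coefficient in the second sum is $4-\frac12(3-1)=3$ when $S_q=Q_a$. It is $(3-1)-\frac12(1-3)=3$ when $S_q=P_a$.

On $\mathbb C^3$, with basis indexed by $0,1,2$, put $F_j=E_{0j}+E_{j0}$ for $j=1,2$. Then
$$\sum_jF_j^2=\operatorname{diag}(2,1,1),\qquad \sum_jF_jF_kF_j=F_k .$$
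For the sixteen indices $\mu=(j,l)$, define in $M_{48}(\mathbb C)$
$$X_\mu=F_j\otimes S_l,\qquad \Gamma=\operatorname{diag}(1,-1,-1)\otimes1,\qquad L_\mu=c_\mu\Gamma X_\mu,$$
where $c_\mu=c_l$. We have $\Gamma^2=1$ and $\Gamma X_\mu=-X_\mu\Gamma$. The $L_\mu$ are traceless, skew-Hermitian and linearly independent. The identities above give
$$\sum_\mu c_\mu X_\mu^2=3+\Gamma,\qquad \sum_\mu c_\mu X_\mu X_\nu X_\mu=3X_\nu .$$

Set $K_\mu=f(t)X_\mu$ with $f$ real. Then
$$b=f\,\Gamma(3+\Gamma)=f(3\Gamma+1),\qquad [K_\nu,b]=-6f^2\Gamma X_\nu,$$
$$\sum_\mu K_\mu[L_\mu,K_\nu]=-f^2\Gamma\big((3+\Gamma)X_\nu+3X_\nu\big)=-f^2(6\Gamma+1)X_\nu .$$
So (11) reduces to $\dot f=f^2$, which has the solution $f=1/(1-t)$. The field $K$ solves (V) and is real for all $t<1$. Hence it satisfies the improved auxiliary condition, with no driving force.

It remains to examine the states. We have $D=d/dt+f(t)\mathcal D$ for a fixed operator $\mathcal D$, which is skew-adjoint by the reality and divergence conditions. The solution of $Dm=0$ with $m(0)=1$ is
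$$m=e^{-\tau\mathcal D}1,\qquad \tau=-\log(1-t).$$
Put $b_0=3\Gamma+1=\mathcal D1$. Then $\langle mb_0,m\rangle$ is a finite combination of functions $e^{i\omega\tau}$ with $\omega$ real. Its derivative at $\tau=0$ is $-2\varphi(b_0^2)\ne0$. A nonconstant almost periodic function has no limit as $\tau\to\infty$, so the path of states has no limit as $t\uparrow1$. ∎

## 9. Geodesic deviation

In this section $A$ and $\nabla$ are arbitrary. Let $\Omega^2$ be the maximal prolongation. It is the quotient of $\Omega^1\otimes_A\Omega^1$ by the sub-bimodule generated by all $\sum da_i\otimes dc_i$ with $\sum a_i\,dc_i=0$, and $d(a\,dc)=da\wedge dc$. Torsion and curvature are, as in [BM5],
$$\operatorname{Tor}=\wedge\nabla-d,\qquad R_\nabla=(d\otimes\mathrm{id}-\mathrm{id}\wedge\nabla)\nabla .$$

A *variation* is a $C^\infty(\mathcal U)$-$A$-bimodule $M$, with $\mathcal U\subset\mathbb R^2$ open, together with a bimodule connection $dt\otimes D_t+ds\otimes D_s$ such that $[D_t,D_s]=0$. Thus the dependence on $s$, like that on $t$, is required to be differentiable for the given calculus.

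Let $B$ be the algebra of $C^\infty(\mathcal U)$-linear endomorphisms of $M$, written on the right. Let $\rho:A\to B$ be the action. Define bimodule maps $V,Z:\Omega^1\to B$, the *velocity* and the *deviation*, by
$$\sigma_M(m\otimes\xi)=dt\otimes mV(\xi)+ds\otimes mZ(\xi).$$
The formula $m(\partial_tP)=D_t(mP)-(D_tm)P$ and its analogue for $s$ define commuting derivations $\partial_t,\partial_s$ of $B$. They satisfy $\partial_t\rho=V\circ d$ and $\partial_s\rho=Z\circ d$.

For a bimodule map $X$ and a left module map $Y$ with values in $B$, write $(X\cdot Y)(\eta\otimes\kappa)=X(\eta)Y(\kappa)$. For a left module map $Y:\Omega^1\to B$, put
$$\nabla_tY=\partial_tY-(V\cdot Y)\circ\nabla,\qquad \nabla_sY=\partial_sY-(Z\cdot Y)\circ\nabla .$$
These are again left module maps. Equation (G) in the $t$ direction says exactly that $\nabla_tV=0$.

**Theorem E.** *The map $W=V\cdot Z-Z\cdot V$ descends to $\Omega^2$. If $\nabla_tV=0$, then*
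$$\nabla_t\nabla_tZ+\nabla_t(W\circ\operatorname{Tor})+(W\cdot V)\circ R_\nabla=0 .$$

*Proof.* We follow the classical argument, keeping track of the order of factors. For $\xi=\sum a_i\,dc_i$, commutativity of $\partial_t$ and $\partial_s$ gives
$$\partial_tZ(\xi)-\partial_sV(\xi)=\sum W(da_i\otimes dc_i).$$
So the bimodule map $W$ descends to $\Omega^2$, and $\partial_tZ-\partial_sV=W\circ d$. It follows that
$$\nabla_tZ-\nabla_sV=-W\circ\operatorname{Tor}.\tag{12}$$

Write $\nabla\xi=\eta\otimes\kappa$ and $\nabla\kappa=\eta'\otimes\kappa'$, with sums understood. Then
$$(\nabla_t\nabla_sY)(\xi)=\partial_t\partial_sY(\xi)-(\partial_tZ(\eta))Y(\kappa)-Z(\eta)\,\partial_tY(\kappa)-V(\eta)\,\partial_sY(\kappa)+V(\eta)Z(\eta')Y(\kappa').$$
Subtract the same expression with $(t,V)$ and $(s,Z)$ exchanged. This gives
$$([\nabla_t,\nabla_s]Y)(\xi)=-W(d\eta)Y(\kappa)+W(\eta\wedge\eta')Y(\kappa')=-(W\cdot Y)(R_\nabla\xi).$$
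Taking $Y=V$ and using $\nabla_tV=0$, we obtain $\nabla_t\nabla_sV=-(W\cdot V)\circ R_\nabla$. Now apply $\nabla_t$ to (12). ∎

On a manifold with a torsion-free connection, the curvature on forms is minus the transpose of the curvature on vectors. Theorem E then reduces to the Jacobi equation $\nabla_t^2Z=R(V,Z)V$.
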